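# Amplitudes of degenerate lumps of arbitrary order in the modified Kadomtsev–Petviashvili-I equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the amplitudes of degenerate lumps of arbitrary order in the modified Kadomtsev–Petviashvili-I equation. When the lumps are separated by a distance $R$, each amplitude equals that of a free lump with the same instantaneous velocity, plus an explicit inverse-square pair interaction. The error is $O(R^{-3})$, uniformly in all phase parameters. For the Schur solutions of every partition, we deduce the long-time positions and amplitude corrections, and we prove regularity at large times whenever the fundamental lump is regular. We also show that the generalized long-wave limit of order $M$ gives at most $M(M+1)/2$ lumps, and never a number strictly between $M(M-1)/2+2$ and $M(M+1)/2$.

## 1 Introduction

The Kadomtsev–Petviashvili-I (KP-I) equation
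$$(u_t+6uu_x+u_{xxx})_x-3u_{yy}=0$$
and the modified KP-I (mKP-I) equation
$$v_t+v_{xxx}+\tfrac32v^2v_x-3\partial_x^{-1}v_{yy}+3v_x\partial_x^{-1}v_y=0\tag{1}$$
are integrable models of long waves in two space dimensions. Both have rational solitary waves, called lumps [1, 2].

Lumps that share a spectral parameter $\lambda=a+bi$ are called degenerate. They typically drift apart like a fractional power of time. For the KP-I equation, this anomalous scattering was found by Gorshkov, Pelinovsky and Stepanyants [3]. It is related to Krichever's Calogero–Moser description of the poles of rational solutions [4]. Degenerate KP-I lumps of every order were constructed in [5] and are indexed by partitions [6]. Yang and Yang [7] located them at large times through the roots of Wronskian–Hermite and Yablonskii–Vorob'ev polynomials, assuming Veselov's conjecture [8] that the nonzero roots of the former are simple. More general phases were treated in [9]. These works are mainly concerned with the positions of the lumps.

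Qiu and Wang introduced a generalized long-wave limit (GLWL) for the KP-I equation [10] and applied it to (1) at orders two and three [11]. They computed the long-time amplitudes of six solutions, with two to six lumps, under the assumption that these solutions are nonsingular. In [12] they constructed mKP-I lumps for every index vector and proved regularity when $|a|>b\cot(\pi/(d+1))$, where $d$ is the largest index. To our knowledge, the mKP-I amplitude corrections are known only for the six examples.

In this paper, we find a law that governs the amplitudes at every order. Suppose that the lumps are separated by a distance $R$, in the sense of Section 4. Let $(x_j,y_j)$ be their peaks and put $Z_j=b(x_j+\lambda y_j+3\lambda^2t)$. Then their amplitudes are
$$A_j=\frac43\dot y_j-16\frac{\dot x_j}{\dot y_j}+\operatorname{Re}\sum_{k\ne j}\frac{\kappa}{(Z_j-Z_k)^2}+O(R^{-3}),\qquad \kappa=\frac{8b^2(7a^2+8iab+8b^2)}{a^2\lambda}.\tag{2}$$
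The first two terms give the amplitude of a free lump with velocity $(\dot x_j,\dot y_j)$.

We use this law to describe the scattering of all the higher-order solutions of [12], for every $a\neq0$. No assumption on regularity or on the simplicity of roots is needed. For simple roots we allow arbitrary phases and reach an amplitude error $O(|t|^{-3/2})$. We also bound the number of lumps that the GLWL can produce at each order.

Section 2 collects the formulas that we need, and Section 3 treats the GLWL of order $M$. Section 4 proves (2), and Section 5 derives the long-time asymptotics. Section 6 contains concluding remarks.

## 2 Preliminaries

### 2.1 Solitons and the generalized long-wave limit

We work with the bilinear form of (1) used in [11, 12]:
$$v=4\operatorname{Im}\frac{f_x}{f},\qquad (D_y+iD_x^2)f^*\cdot f=0,\qquad (D_t+D_x^3+3iD_xD_y)f^*\cdot f=0.\tag{3}$$
The asterisk is complex conjugation. The $N$-soliton solution is
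$$f_N=\sum_{\chi\in\{0,1\}^N}\prod_je^{\chi_j\varphi_j}\prod_{j<l}a_{jl}^{\chi_j\chi_l},\qquad a_{jl}=\frac{(k_j-k_l)^2+(\lambda_j-\lambda_l)^2}{(k_j+k_l)^2+(\lambda_j-\lambda_l)^2},\tag{4}$$
where $\varphi_j=k_j[x+\lambda_jy+(3\lambda_j^2-k_j^2)t]+i\arctan(k_j/\lambda_j)+\varphi_{0,j}$.

The GLWL of order $M$ takes $N=2M$ and, for $j\le M$,
$$k_j=\beta_j\varepsilon,\qquad \lambda_j=\lambda+id_j\varepsilon,\qquad e^{\varphi_{0,j}}=C_{j0}\exp\Big(\sum_{s\ge2}C_{js}\varepsilon^s\Big).$$
Soliton $M+j$ has the conjugate parameters. The numbers $\beta_j,d_j,C_{js}$ are real, with $\beta_1=1$ and $d_1=0$. They are *admissible* if $C_{j0}\ne0$ and $(\beta_j+\beta_l)^2\ne(d_j-d_l)^2$ for all $j,l$. The limit is the first nonzero Taylor coefficient of $f_{2M}$ in $\varepsilon$.

We assume $a,b>0$. The case $a<0$ follows from the symmetry $v(x,y,t)\mapsto-v(x,-y,t)$. Put
$$z=\xi+i\eta=b(x+\lambda y+3\lambda^2t),\qquad T=b^3t,\qquad h_1=ib/\lambda.\tag{5}$$
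The fundamental lump is $v=bV_0(z)$, where
$$V_0=4\operatorname{Im}\frac{G_\xi}{G},\qquad G=(z+h_1)(z^*-h_1^*)+1,\qquad \operatorname{Re}G=|z|^2+\frac{a^2}{|\lambda|^2}.\tag{6}$$
It attains its maximum at $z=0$, with negative definite Hessian [11, proof of Proposition 1]. Its velocity is $(\dot x,\dot y)=(3|\lambda|^2,-6a)$, and its amplitude is
$$\mathcal A(\lambda)=\frac{8b^2}{a}=\frac43\dot y-16\frac{\dot x}{\dot y}.\tag{7}$$

### 2.2 Lump solutions from polynomial tau functions

Let $\theta=(\theta_1,\theta_2,\dots)$, give $\theta_k$ weight $k$, and write $\partial_k=\partial/\partial\theta_k$ and $\langle\theta,s\rangle=\sum_k\theta_ks^k$. The Schur polynomials are defined by $e^{\langle\theta,s\rangle}=\sum_jS_j(\theta)s^j$ and, for a partition $\mu$, by $S_\mu=\det(S_{\mu_i-i+j})$. A *tau function* will mean a nonzero polynomial solution of the bilinear KP hierarchy. We use the following standard facts [13–15].

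- **(T1)** The hierarchy consists of homogeneous quadratic equations, the first of which is $(D_1^4+3D_2^2-4D_1D_3)\sigma\cdot\sigma=0$. It is invariant under translations of $\theta$ and under the scalings $\theta_k\mapsto r^k\theta_k$.
- **(T2)** Every tau function $\sigma$ is a Wronskian in $\theta_1$ of finite linear combinations of the $S_j$. Among the partitions in its Schur expansion there are a smallest and a largest one under inclusion. We call the largest one, $\mu$, the *partition* of $\sigma$, and $n=|\mu|$ its *degree*.
- **(T3)** $S_\mu(w,0,\dots)$ is a nonzero multiple of $w^{|\mu|}$. Multiplication by $\theta_1$ adds a box to $\mu$ in all possible ways, and $\partial_1$ removes one. The operator $\partial_2$ removes a domino, with sign $+$ if it is horizontal and $-$ if it is vertical. Hence $\partial_2S_\mu=0$ only for the staircases $\delta_m=(m,m-1,\dots,1)$. Conjugate partitions give the same polynomial when $\theta_2=\theta_4=\dots=0$.

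Put $\lambda(s)=\lambda+2ibs$. Define $h=(h_1,h_2,\dots)$ and $\Gamma=(\Gamma_{kl})$ by
$$\langle h,s\rangle=\frac12\ln\frac{\lambda(s)}{\lambda},\qquad \sum_{k,l\ge1}\Gamma_{kl}s^ks'^l=\ln\frac{(1+s)(1+s')}{1+s+s'}.\tag{8}$$
In particular, $h_3=\frac43h_1^3$ and $\Gamma_{11}=\Gamma_{13}=\Gamma_{31}=1$. The physical variables enter through
$$\theta(z,T)=(z,\ i\eta-6T,\ -4T,\ 0,\dots).$$
For this choice, $\langle\theta,s\rangle$ equals $\frac1{2i}[\lambda(s)x+\frac12\lambda(s)^2y+\lambda(s)^3t]$ minus its value at $s=0$.

Let $\sigma^*$ be the polynomial with conjugated coefficients, and set
$$f_\sigma=\mathcal E\big[\sigma(\theta+h)\,\sigma^*(\theta'-h^*)\big]_{\theta'=\theta^*},\qquad \mathcal E=\exp\Big(\sum_{k,l}\Gamma_{kl}\partial_k\partial_l'\Big).\tag{9}$$
The sum is finite, and $f_{\theta_1}=G$. If $\sigma$ has degree $n$, the leading part of $f_\sigma$ in $(\xi,\eta)$ is a positive multiple of $|z|^{2n}$. We call the corresponding $v$ a *degenerate $n$-lump solution*. Formula (9) is a rewriting of the usual Gram determinant, as the next proof shows.

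**Lemma 1.** *For every tau function $\sigma$, the polynomial $f_\sigma$ satisfies (3).*

*Proof.* By (T2), $\sigma$ is the Wronskian of functions $\ell_i[e^{\langle\theta,s\rangle}]$, $1\le i\le N$, where each $\ell_i$ is a finite combination of Taylor coefficients at $s=0$. Thus $\sigma$ is obtained by applying $\ell_1\otimes\dots\otimes\ell_N$ to $\prod_{i<j}(s_j-s_i)\prod_ie^{\langle\theta,s_i\rangle}$. By (8), $\mathcal E$ inserts the factor $\prod_{i,j}(1+s_i)(1+s_j')/(1+s_i+s_j')$. Cauchy's determinant formula gives
$$f_\sigma=\det\Big[(\ell_i\otimes\ell_j^*)\,g(s)g^*(s')\frac{\lambda(s)/\lambda}{1+s+s'}e^{\langle\theta,s\rangle+\langle\theta^*,s'\rangle}\Big],\qquad g(s)=(1+s)^Ne^{-\langle h,s\rangle}.$$
Put $Q=\lambda/(2i)+bs$ and $P=(\lambda/(2i))^*+bs'$. Up to a constant and the exponential of a real affine function, $f_\sigma$ is the determinant obtained by applying mutually conjugate constant-coefficient differential operators in $P$ and $Q$ to
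$$\frac{Q}{P+Q}\,e^{(P+Q)x-i(P^2-Q^2)y-4(P^3+Q^3)t}.$$
Replacing the numerator $Q$ by $-P$ gives $(-1)^N$ times the conjugate determinant. Any such pair of determinants satisfies the bilinear equations in (3), with the second in the role of $f^*$ [12, Sect. 2.1]. ∎

The factor $g$ amounts to a translation of $\theta$. Hence the higher-order solutions of [12] are those with $\sigma=S_\mu(\theta+c)$ for a constant vector $c$. We call them *Schur solutions*.

### 2.3 Tau functions near a simple root

Fix a point $\theta^0$, and let $w_1,\dots,w_n$ be the roots of $w\mapsto\sigma(\theta^0_1+w,\theta^0_2,\dots)$. If $w_n=0$ is a simple root, put
$$\gamma=-\sum_{k<n}w_k^{-1},\qquad U=\sum_{k<n}w_k^{-2},\qquad \nu=\frac{\partial_2\sigma(\theta^0)}{2\partial_1\sigma(\theta^0)},\qquad \hat\sigma(q)=\frac{\sigma(\theta^0+q)}{\partial_1\sigma(\theta^0)}.\tag{10}$$

**Lemma 2.** *Let $\sigma$ be a tau function of degree $n$. The following estimates hold with constants that depend only on $n$.*

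*(i) If all $|w_k|\ge R$, the coefficients of weight $k$ in $\sigma(\theta^0+q)/\sigma(\theta^0)$ are $O(R^{-k})$.*

*(ii) If $w_n=0$ and $|w_k|\ge R$ for $k<n$, the coefficients of weight $k$ in $\hat\sigma$ are $O(R^{1-k})$. Moreover,*
$$\partial_3\hat\sigma(0)=3(\nu^2-U),\tag{11}$$
*and there is $\gamma'=O(R^{-2})$ such that, up to terms of weight at least four,*
$$\hat\sigma(q)=e^{\gamma q_1+\gamma'q_2}\Big[q_1+2\nu q_2+3\nu^2q_3-U\big(\tfrac12q_1^3+3q_3\big)\Big].\tag{12}$$

*Proof.* Together with zero, the tau functions of degree at most $n$ form a closed cone in a finite-dimensional space. By (T2) and (T3), none of them vanishes identically on the $\theta_1$-axis. By compactness, their coefficients are bounded by $C_n\max_{|w|\le1}|\sigma(w,0,\dots)|$. After scaling, the coefficients of weight $k$ are bounded by
$$C_nR^{-k}\max_{|w|\le R}|\sigma(w,0,\dots)|.$$
The restrictions to the axis in (i) and (ii) are $\prod_k(1-w/w_k)$ and $w\prod_{k<n}(1-w/w_k)$. This gives both estimates.

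In (ii), we have $\hat\sigma_{11}=2\gamma$, $\hat\sigma_{111}=3(\gamma^2-U)$ and $\hat\sigma_2=2\nu$ at $q=0$. At this point the equation in (T1) reads
$$-4\hat\sigma_{111}+3\hat\sigma_{11}^2-3\hat\sigma_2^2+4\hat\sigma_3=0,$$
which is (11). The only remaining monomial of weight at most three is $q_1q_2$, and its coefficient determines $\gamma'$. ∎

Identity (11) is the familiar pole relation of the Calogero–Moser correspondence [4].

## 3 Lump solutions of order $M$

**Proposition 1.** *For all admissible parameters, the GLWL of order $M$ equals $f_\sigma$ for a tau function $\sigma$. Its degree $n$ has the following properties.*

*(i) If all $d_j$ vanish, then $n=m(m+1)/2$ for some $m\le M$. The value $m=M$ is attained for $\beta_j=j$, $C_{j0}=-\prod_{l\ne j}\frac{l+j}{l-j}$ and $C_{js}=0$ for $s\ge2$.*

*(ii) Otherwise, $n\le M(M-1)/2+2$.*

Thus no solution of order $M\le3$ has more lumps than those found in [11], and a gap opens at $M=4$. For example, order four can give ten lumps but never nine.

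*Proof.* **Step 1: the limit.** Put $r_j^\pm=(d_j\pm\beta_j)/(2b)$. Admissibility gives $r_j^+\ne r_l^-$ for all $j,l$. For $j,l\le M$, direct substitution in (4) gives
$$\varphi_j=\langle\theta+h,\varepsilon r_j^+\rangle-\langle\theta+h,\varepsilon r_j^-\rangle+\varphi_{0,j},\qquad a_{jl}=\frac{(r_j^+-r_l^+)(r_j^--r_l^-)}{(r_j^+-r_l^-)(r_j^--r_l^+)},$$
$$a_{j,M+l}=\frac{(1+\varepsilon r_j^++\varepsilon r_l^-)(1+\varepsilon r_j^-+\varepsilon r_l^+)}{(1+\varepsilon r_j^++\varepsilon r_l^+)(1+\varepsilon r_j^-+\varepsilon r_l^-)}.$$
The phase $\varphi_{M+j}$ is the conjugate of $\varphi_j$ with $h$ replaced by $-h$. By (8), the factors $a_{j,M+l}$ are exactly those produced by $\mathcal E$. Hence $f_{2M}=f_{\sigma_\varepsilon}$ as power series in $\varepsilon$, where $\sigma_\varepsilon$ is the $M$-soliton solution of the KP hierarchy with phases $\langle\theta,\varepsilon r_j^+\rangle-\langle\theta,\varepsilon r_j^-\rangle+\varphi_{0,j}$.

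Write $\sigma_\varepsilon=\varepsilon^{k_0}(\sigma+O(\varepsilon))$ with $\sigma\neq0$. Then $\sigma$ is a polynomial of weight at most $k_0$, and it is a tau function by (T1). The leading term of $f_{2M}$ is $\varepsilon^{2k_0}f_\sigma$.

The coefficient of $\varepsilon^k\theta_1^k$ in $\sigma_\varepsilon$ is the coefficient of $X^k$ in
$$\Phi(X)=\sum_{\chi\in\{0,1\}^M}\prod_j\big(C_{j0}e^{(r_j^+-r_j^-)X}\big)^{\chi_j}\prod_{j<l}a_{jl}^{\chi_j\chi_l}.$$
Therefore $n\le k_0\le n_0$, where $n_0$ is the order of vanishing of $\Phi$ at $0$. If $C_{js}=0$ for all $s\ge2$, then $\sigma$ is homogeneous of weight $k_0$. In that case it is a multiple of a Schur polynomial, and $n=n_0$.

**Step 2: the upper bound.** Let $r_{(1)},\dots,r_{(N)}$ be the distinct values of the $r_j^-$, with multiplicities $m_1\le\dots\le m_N$. Put
$$g_i=e^{r_{(i)}X}+\sum_{j:\,r_j^-=r_{(i)}}C_{j0}\prod_{l\ne i}\frac{r_{(i)}-r_{(l)}}{r_j^+-r_{(l)}}\;e^{r_j^+X}.$$
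These functions are linearly independent. Expanding their Wronskian into Vandermonde determinants shows that it is $\Phi$ times a nonvanishing factor.

Let $o_1<\dots<o_N$ be the orders of vanishing at $0$ that occur in the span of the $g_i$. A nonzero combination of $g_1,\dots,g_k$ contains at most $k+m_1+\dots+m_k$ exponentials, so $o_k\le k-1+m_1+\dots+m_k$. Hence
$$n_0=\sum_{k=1}^N(o_k-k+1)\le\sum_{k=1}^N(m_1+\dots+m_k)\le\frac{M(M+1)}2.\tag{13}$$

If all $d_j$ vanish, then $\sigma_\varepsilon$ is independent of $\theta_2$, and so the partition of $\sigma$ is a staircase. For the parameters in (i), $g_j$ is proportional to $\sinh(jX/2b)$. These functions are odd, so $o_k=2k-1$, and equality holds in (13). This proves (i).

**Step 3: the gap.** If $N<M$, then $m_N\ge2$, and the middle sum in (13) is at most $M(M-1)/2+1$. Replacing $X$ by $-X$ gives the same bound when two of the $r_j^+$ coincide. We may therefore assume that the $2M$ numbers $r_j^\pm$ are distinct. The rest of the argument is Clifford's theorem for a rational curve with $M$ nodes, which we prove directly.

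Put $Q_j(r)=(r-r_j^+)(r-r_j^-)$. For a polynomial $P$ of degree less than $2M$, the sum of the residues of $P(r)e^{rX}/\prod_jQ_j(r)$ vanishes at $X=0$ to order $2M-1-\deg P$. This identifies the span of the $g_j$ with a space
$$V=\{P:\ \deg P<2M,\ \ P(r_j^+)=\tau_jP(r_j^-)\ \text{for all }j\},\qquad\tau_j\ne0.$$
The degrees $e_1<\dots<e_M$ that occur in $V$ satisfy $e_i=2M-1-o_{M+1-i}\ge2i-2$. Call $i$ *tight* if equality holds. By (13), $n_0$ is at most $M(M-1)/2$ plus the number of tight indices. It suffices to show that there are at most two of them. This is clear unless some $i$ with $2\le i\le M-1$ is tight.

For such an $i$, the space $E=\{P\in V:\deg P\le2i-2\}$ has dimension $i$. Given a set $I$ of $i-1$ indices, some nonzero $P\in E$ vanishes at $r_j^-$ for all $j\in I$. It then also vanishes at these $r_j^+$. Hence $Q_I=\prod_{j\in I}Q_j$ lies in $E$.

For $l\ge3$, choose a set $I'$ of $i-2$ indices that avoids $1,2,l$. A nonzero combination $\tilde Q$ of $Q_1$ and $Q_2$ vanishes at $r_l^-$. Since $Q_{I'}\tilde Q\in V$, it also vanishes at $r_l^+$. Thus every $Q_l$ lies in the span of $Q_1$ and $Q_2$.

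The $d_j$ are not all equal, so this span contains a polynomial $L$ of degree exactly one. The $i$ products $Q_I$ with $I\subset\{1,\dots,i\}$ are linearly independent, as evaluation at $r_1^-,\dots,r_i^-$ shows. They are forms of degree $i-1$ in $Q_1$ and $L$. Consequently $E$ has the basis $Q_1^kL^{i-1-k}$, $0\le k\le i-1$, and $e_1=i-1>0$. This equation determines $i$ and shows that $1$ is not tight. Only $i$ and $M$ can be tight, which proves (ii). ∎

## 4 Amplitudes of separated lumps

Let $\sigma$ be any tau function of degree $n\geq1$. A *center* at time $t$ is a point $z_0$ with $\sigma(\theta(z_0,T))=0$. It is *$R$-isolated* if the hypothesis of Lemma 2(ii) holds at $\theta^0=\theta(z_0,T)$. In other words, the other complex roots in the variable $bx$ are at distance at least $R$. In this section, all constants depend only on $n$, $a$ and $b$. Put
$$\kappa_0=\frac{24b^2(a^2+2iab+2b^2)}{a^2\lambda},\qquad \kappa_1=\frac{16b^2(2a-ib)}{a^2},\qquad\kappa=\kappa_0+\kappa_1.\tag{14}$$
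This $\kappa$ is the constant in (2), and $\mathcal A(\lambda(\nu))=8b^2/a+\operatorname{Re}(\kappa_1\nu)+O(|\nu|^2)$.

### 4.1 An isolated lump

**Proposition 2.** *There are $R_0>0$ and $\epsilon_0\in(0,1/4)$ with the following property. Let $z_0$ be an $R$-isolated center with $R\ge R_0$. Then $f_\sigma\ne0$ and $v=bV_0(z-z_0)+O(R^{-1})$ for $|z-z_0|\le\epsilon_0R$. In the disc $|z-z_0|\le\epsilon_0$, the function $v$ has exactly one critical point $Z$, which is a strict maximum. Its position and amplitude satisfy*
$$Z=z_0-\gamma^*+O(R^{-2}),\tag{15}$$
$$A=\mathcal A(\lambda(\nu))+\operatorname{Re}(\kappa_0U)+O(R^{-3}),\tag{16}$$
$$A=\frac43\dot y-16\frac{\dot x}{\dot y}+\operatorname{Re}(\kappa U)+O(R^{-3}).\tag{17}$$
*In (17), $(\dot x,\dot y)$ may be the velocity of either the peak or the center.*

*Proof.* **Step 1: the profile.** Measure $z$ from $z_0$. Up to a positive factor, $f_\sigma$ is $f_{\hat\sigma}$ evaluated at $q=(z,i\eta,0,\dots)$. The parts of weight $k$ in $\hat\sigma$ and weight $l$ in $\hat\sigma^*$ contribute a polynomial in $(\xi,\eta)$ of degree at most $k+l$, with coefficients $O(R^{2-k-l})$. The case $k=l=1$ gives $G$. Hence, for $|z|\le R$,
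$$|f_{\hat\sigma}-G|\le C(1+|z|)^3/R,\qquad|\partial_\xi(f_{\hat\sigma}-G)|\le C(1+|z|)^2/R.$$
Since $|G|$ is comparable to $(1+|z|)^2$, the first assertion follows. On bounded sets the approximation holds with any fixed number of derivatives. The assertion on the critical point then follows from the nondegeneracy of the maximum of $V_0$.

**Step 2: the amplitude.** We now work on a bounded set, modulo $O(R^{-3})$. By Lemma 2, we may replace $\hat\sigma$ by the right side of (12), expanded to this order. For $g=(\gamma,\gamma',0,\dots)$ and a polynomial $F$, we have the identity of power series in $g,g^*$
$$\mathcal E\big[e^{g\cdot q+g^*\cdot q'}F(q,q')\big]=e^{g\cdot q+g^*\cdot q'+g\cdot\Gamma g^*}(\mathcal EF)(q+\Gamma g^*,\,q'+\Gamma g).\tag{18}$$
At the arguments $q+h$ and $q^*-h^*$, the exponential has constant phase, so it does not contribute to $v$.

Consider first the linear part $\ell(q)=q_1+2\nu q_2+3\nu^2q_3$ of the bracket in (12). For a displacement $(\delta x,\delta y)$ from the center, $\ell(q)=b(\delta x+\lambda(\nu)\delta y)$. Differentiating (8) at $s=\nu$, $s'=\nu^*$ gives
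$$f_\ell=\Big(\ell(q)+\frac{ib}{\lambda(\nu)}\Big)\Big(\ell(q)-\frac{ib}{\lambda(\nu)}\Big)^*+\frac1{(1+\nu+\nu^*)^2}+O(R^{-3}).$$
Since $\operatorname{Im}\lambda(\nu)=b(1+\nu+\nu^*)$, this is a positive multiple of the function $G$ for the spectral parameter $\lambda(\nu)$.

The shift in (18) adds the constant $\gamma^*+O(R^{-2})$ to $\ell(q)$. It therefore translates this fundamental lump and leaves its amplitude $\mathcal A(\lambda(\nu))$ unchanged.

The terms of $f_{\hat\sigma}$ that contain $U$ are $O(R^{-2})$, and the shift changes them only by $O(R^{-3})$. They move the peak by $O(R^{-2})$, which proves (15). Because the maximum is nondegenerate, their effect on $A$ is their contribution to $v$ at $z=0$, up to $O(R^{-3})$. This contribution is $\operatorname{Re}(\kappa_0U)$, as computed in Appendix A. This proves (16).

**Step 3: the velocity.** Differentiate the equation of the center with respect to $t$ and use (11). The result is the exact relation
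$$\dot x+\lambda(\nu)\dot y+3\lambda(\nu)^2=-12b^2U.\tag{19}$$
Its imaginary part gives $\dot y=-6a+O(R^{-1})$. Therefore $\hat\lambda=\lambda(\nu-U)$ satisfies $\dot x+\hat\lambda\dot y+3\hat\lambda^2=O(R^{-3})$, and
$$(\dot x,\dot y)=(3|\hat\lambda|^2,-6\operatorname{Re}\hat\lambda)+O(R^{-3}).$$
Also $\mathcal A(\lambda(\nu))=\mathcal A(\hat\lambda)+\operatorname{Re}(\kappa_1U)+O(R^{-3})$. By (7) and (16), formula (17) holds for the velocity of the center.

By the implicit function theorem, $Z-z_0$ is a fixed smooth function of the coefficients of $\hat\sigma$ of weight at least two. Along the path of the center,
$$\frac{d\hat\sigma}{dt}=\mathcal D\hat\sigma-(\partial_1\mathcal D\hat\sigma)(0)\,\hat\sigma,\qquad\mathcal D=\dot\theta_1\partial_1+\dot\theta_2\partial_2+\dot\theta_3\partial_3.$$
Here $\dot\theta_1=O(R^{-1})$ by (19), while $\dot\theta_2$ and $\dot\theta_3$ are bounded. By Lemma 2, the coefficients of weight $k$ on the right are $O(R^{-k-1})$. The velocities of the peak and the center thus differ by $O(R^{-3})$. ∎

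### 4.2 The amplitude law for $n$ separated lumps

**Proposition 3.** *Suppose that all centers at time $t$ are $R$-isolated, with $R$ larger than a constant depending only on $n,a,b$. Then there are exactly $n$ centers $z_1,\dots,z_n$, at mutual distances at least $R/2$. The function $f_\sigma$ has no zero in the plane, and*
$$\sup_z\Big|v-b\sum_{j=1}^nV_0(z-z_j)\Big|=O(R^{-1}).\tag{20}$$
*The corresponding peaks are $Z_j=z_j-\sum_{k\ne j}(z_j^*-z_k^*)^{-1}+O(R^{-2})$, and their amplitudes satisfy (2).*

*Proof.* Enumerate the roots of $\sigma(\,\cdot\,,i\eta-6T,-4T,0,\dots)$ as continuous functions $W_1(\eta),\dots,W_n(\eta)$ of $\eta\in\mathbb R$. We claim that
$$|W_k(\eta')-W_k(\eta)|\le C|\eta'-\eta|^{1/2}.\tag{21}$$
Put $r=B|\eta'-\eta|^{1/2}$, where $B$ is a large constant. Consider the circles about $W_k(\eta)$ of radii $r,3r,\dots,(2n-1)r$. One of them is at distance at least $r$ from all the roots $W_l(\eta)$. By Lemma 2(i), the relative change of $\sigma$ on this circle is $O(B^{-2})$ as $\eta$ moves to $\eta'$. No root crosses the circle, which proves (21).

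The centers are the points $W_k(\eta)$ with $\operatorname{Im}W_k(\eta)=\eta$. By (21) and the intermediate value theorem, each branch carries a center $z_k=W_k(\eta_k)$. Next we claim that
$$|W_k(\eta)-z_k|\le C|\eta-\eta_k|/R\qquad\text{for all }\eta.\tag{22}$$
Put $\Delta=|\eta-\eta_k|$. If $\Delta\ge R^2/B^2$, this follows from (21). Otherwise take $r=B\Delta/R$. For $|q_1|=r$ and $|q_2|\le\Delta$, Lemma 2(ii) gives
$$|\hat\sigma(q_1,q_2,0,\dots)-q_1|\le C(r^2+\Delta)/R\le2Cr/B<r.$$
The root therefore stays within distance $r$ of $z_k$, which proves (22).

By (22), each branch carries only one center. Different branches give different centers because isolated roots are simple. For any $z=\xi+i\eta$, (22) also gives
$$W_k(\eta)-z=(z_k-z)\big(1+O(R^{-1})\big).$$
At $z=z_j$, this yields $|z_j-z_k|\ge R/2$ and
$$\gamma_j=\sum_{k\ne j}\frac1{z_j-z_k}+O(R^{-2}),\qquad U_j=\sum_{k\ne j}\frac1{(z_j-z_k)^2}+O(R^{-3}).$$
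The formulas for $Z_j$ and $A_j$ now follow from (15) and (17).

If $z$ is at distance at least $\epsilon_0R$ from all centers, Lemma 2(i) applies with radius $\epsilon_0R/2$. It gives $f_\sigma\ne0$ and $v=O(R^{-1})$ at $z$. Proposition 2 covers the remaining points. Since $V_0(z)=O(|z|^{-1})$, we obtain (20). ∎

## 5 Anomalous scattering

From now on $\sigma$ is fixed, and constants may depend on it. Cube roots of real numbers are real, and $\sqrt{-6T}=i\sqrt{6T}$ for $T>0$. Put
$$H_\mu(\zeta)=S_\mu(\zeta,1,0,\dots),\qquad Y_m(\omega)=S_{\delta_m}(\omega,0,1,0,\dots).$$
Up to scaling, these are the Wronskian–Hermite and Yablonskii–Vorob'ev polynomials. All roots of $Y_m$ are simple [16]. Each root $\zeta$ of $H_\mu$ has multiplicity $m(m+1)/2$ for some $m=m(\zeta)$. This is known [8, 17] and also follows from the next proof.

### 5.1 Anomalous scattering for an arbitrary partition

**Proposition 4.** *Let $\sigma=S_\mu(\theta+c)$, for any partition $\mu$ and any constant vector $c$. For all large $|t|$, the solution is nonsingular and differs from a sum of $|\mu|$ fundamental lumps by $O(|t|^{-1/3})$, uniformly in the plane. The lumps are labeled by the pairs $(\zeta,\omega)$ with $H_\mu(\zeta)=0$ and $Y_{m(\zeta)}(\omega)=0$. As $t\to\pm\infty$, their positions and amplitudes satisfy*
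$$Z=\sqrt{-6T}\,\zeta+\sqrt[3]{-4T}\,\omega+O(1),\tag{23}$$
$$A=\frac{8b^2}{a}+\operatorname{Re}\left[\frac{\kappa_1\sqrt{-6T}\,\zeta}{24T}-\frac{\kappa_0\sqrt[3]{-4T}\,\omega}{36T}\right]+O(|T|^{-1}).\tag{24}$$

In particular, the singularities of a Schur solution lie in a bounded region of space-time, even when the condition of [12] fails. For KP-I lumps, the positions (23) were found in [7] when $\zeta$ is zero or simple.

*Proof.* **Step 1: expansion at a root of $H_\mu$.** Put $\tilde\sigma(q)=S_\mu(\zeta+q_1,1+q_2,q_3,\dots)$. The homogeneity of $S_\mu$ gives
$$\Big(\zeta\partial_1+2\partial_2+\sum_kkq_k\partial_k-|\mu|\Big)\tilde\sigma=0.$$
By (T2), the part of lowest weight in $\tilde\sigma$ is a multiple of one Schur polynomial. The equation shows that $\partial_2$ annihilates it, so its partition is a staircase $\delta=\delta_m$. After normalization,
$$\tilde\sigma=S_\delta+\sum_{i=1}^{m+1}\alpha_iS_{\delta+\square_i}+(\text{higher weights}),$$
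where $\square_i$ is a box in row $i$.

By (T3), $\partial_2S_{\delta+\square_i}=S_{\delta-\square_i}-S_{\delta-\square_{i-1}}$, with nonexistent terms omitted. The next weight of the equation therefore gives $\zeta+2(\alpha_i-\alpha_{i+1})=0$ for $1\le i\le m$. Hence $\alpha=(\alpha_i+\alpha_{m+2-i})/2$ is independent of $i$. Conjugation of partitions exchanges $\square_i$ and $\square_{m+2-i}$. So when the even variables vanish, the sum over $i$ equals $\alpha q_1S_\delta$. For bounded $\omega$ and $q_k=O(\epsilon^{3k})$, $k\ge4$, it follows that
$$\tilde\sigma(\epsilon\omega,0,\epsilon^3,q_4,\dots)=\epsilon^{|\delta|}\big[(1+\alpha\epsilon\omega)Y_m(\omega)+O(\epsilon^2)\big].\tag{25}$$

**Step 2: positions.** By homogeneity, the roots $W_k(\eta)$ are $O(1+|\eta|^{1/2}+|T|^{1/2})$. Hence all centers lie in a strip $|\eta|\le C|T|^{1/2}$. In this strip, put
$$\Theta_2=i\eta-6T+c_2,\qquad\Theta_3=-4T+c_3,\qquad r=\Theta_2^{1/2}=\sqrt{-6T}+O(1),\qquad\epsilon=\Theta_3^{1/3}/r,$$
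with $\Theta_3^{1/3}$ close to $\sqrt[3]{-4T}$. Then $|\epsilon|$ is comparable to $|T|^{-1/6}$.

At $\theta_1+c_1=r(\zeta+\epsilon\omega)$, the function $\sigma$ is a nonzero multiple of the left side of (25), with $q_k=c_k/r^k$. Since the roots of $Y_m$ are simple, each of them gives a root
$$W(\eta)=r\zeta+\Theta_3^{1/3}\omega-c_1+O(|r\epsilon^3|)=\sqrt{-6T}\,\zeta+\sqrt[3]{-4T}\,\omega+O(1).$$
The multiplicity of $\zeta$ in $H_\mu$ is $|\delta|=\deg Y_m$, so these are all $|\mu|$ roots. Every center is therefore $R$-isolated with $R$ comparable to $|T|^{1/3}$. Proposition 3 and its proof give regularity, the decomposition, one lump for each label, and (23).

**Step 3: amplitudes.** Apply (11) and Euler's identity to $S_{\delta_m}$ at $(\omega,0,1,0,\dots)$, where $\nu=0$. This gives $\sum_{\omega'\ne\omega}(\omega-\omega')^{-2}=\omega/9$, the sum being over the other roots of $Y_m$. Roots with a different label $\zeta$ contribute $O(|T|^{-1})$ to $U$. Hence
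$$U=-\frac{\sqrt[3]{-4T}\,\omega}{36T}+O(|T|^{-1}).$$
At a center $z$, Euler's identity for $S_\mu$, together with (11) and Lemma 2, gives
$$z+c_1+4\Theta_2\nu+9\Theta_3(\nu^2-U)=O(R^{-3}).$$
Since $\nu^2$ and $U$ are $O(|T|^{-2/3})$, we first obtain $\nu=O(|T|^{-1/2})$, and then $24T\nu=z+36TU+O(1)$. The terms in $\omega$ cancel, so
$$\nu=\frac{\sqrt{-6T}\,\zeta}{24T}+O(|T|^{-1}).$$
Substitution in (16) proves (24). ∎

### 5.2 Anomalous scattering with arbitrary phases

At a simple root of $H_\mu$, we can treat every tau function and go one order further.

**Proposition 5.** *Let $\sigma=S_\mu+\sigma_{n-1}+\cdots$ be any tau function with partition $\mu$, where $\sigma_{n-1}$ is its part of weight $n-1$. Let $\zeta$ be a simple root of $H_\mu$. Put*
$$\rho=\sqrt{-6T},\qquad p_1+ip_2=\frac{\rho\zeta}{2T},\qquad U_0=\sum_{\zeta'\ne\zeta}(\zeta-\zeta')^{-2},$$
*where $p_1,p_2$ are real and the other roots $\zeta'$ are counted with multiplicity. As $t\to\pm\infty$, there is a lump whose position and amplitude satisfy*
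$$Z=\rho\zeta+\frac{i\zeta\operatorname{Im}(\rho\zeta)}{2\rho}+2U_0-\frac{\zeta^2}8-\frac{\sigma_{n-1}(\zeta,1,0,\dots)}{H_\mu'(\zeta)}+O(|T|^{-1/2}),\tag{26}$$
$$A=\frac{8b^2\,(1+p_1/3-p_2^2/36)}{a-bp_2/6}-\frac{\operatorname{Re}(\kappa U_0)}{6T}+O(|T|^{-3/2}).\tag{27}$$
*In particular, the amplitude is independent of all phase parameters through order $t^{-1}$.*

*Proof.* Fix the sign of $T$, and put $\epsilon=|T|^{-1/2}$ and $z=\rho\tilde\zeta$. The equation of a center is
$$\big(S_\mu+\rho^{-1}\sigma_{n-1}+\cdots\big)\Big(\tilde\zeta,\ 1+\frac{i\operatorname{Im}(\rho\tilde\zeta)}{\rho^2},\ \frac2{3\rho},\ 0,\dots\Big)=0.$$
It is polynomial in $\epsilon,\tilde\zeta,\tilde\zeta^*$ and reduces to $H_\mu(\tilde\zeta)=0$ at $\epsilon=0$. It therefore has a solution $\tilde\zeta(\epsilon)$ that is real analytic in $\epsilon$, with $\tilde\zeta(0)=\zeta$.

At $(\zeta,1,0,\dots)$, Euler's identity and (11) give
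$$\partial_2S_\mu=-\tfrac12\zeta H_\mu'(\zeta),\qquad\partial_3S_\mu=3\big(\tfrac1{16}\zeta^2-U_0\big)H_\mu'(\zeta).$$
Expansion to first order in $\epsilon$ yields (26) for the center. This center is $R$-isolated with $R$ comparable to $|T|^{1/2}$, so (15) gives (26) for the peak.

The quantity $\rho^2U$ is analytic in $\epsilon$, so $U=U_0/\rho^2+O(\epsilon^3)$. Termwise differentiation of the center gives $dz/dT=p_1+ip_2+O(\epsilon^3)$. By (5),
$$\dot y=-6a+bp_2+O(\epsilon^3),\qquad\dot x=3(a^2+b^2)+b^2p_1-abp_2+O(\epsilon^3).$$
Substitution in (17) proves (27). ∎

### 5.3 Examples and comparison with the KP-I equation

When their higher phases vanish, the six solutions of [11] have $\sigma=S_\mu$ with $\mu=(1,1)$, $(2,1)$, $(1,1,1)$, $(2,1,1)$, $(3,1,1)$ and $(3,2,1)$.

For $\mu=(2,1)$ and $(3,2,1)$ we have $\zeta=0$, with $\omega^3=3$ and $\omega^3=(15\pm9\sqrt5)/2$, respectively. Formula (24) then gives the amplitudes in [11, Propositions 2 and 6].

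In the other four cases all roots of $H_\mu$ are simple, and
$$\operatorname{Re}\kappa=\frac{8b^2(7a^2+16b^2)}{a(a^2+b^2)}.$$
The central lump of $\mu=(1,1,1)$ has $U_0=1/3$. Its amplitude correction is therefore $-4(7a^2+16b^2)/[9ab(a^2+b^2)t]$, in agreement with [11, Proposition 3].

For the outer lumps, (27) gives one more term than [11]. For example, $\mu=(1,1)$ has $\zeta^2=2$ and $U_0=1/8$. The new term, common to both lumps, is
$$-\frac{7a^2+16b^2}{6ab(a^2+b^2)t}\quad(t\to-\infty),\qquad\quad-\frac{7a^2+16b^2}{6ab(a^2+b^2)t}+\frac{2(b^2-a^2)}{3a^3bt}\quad(t\to+\infty).$$

Setting $h=0$ in (9) gives the Gram determinant of the KP-I solution $u=2(\ln f_\sigma)_{xx}$. The proofs of Propositions 2–4 apply to it as well, with the KP-I fundamental lump and
$$\mathcal A=4b^2=\tfrac43\dot x-\tfrac19\dot y^2,\qquad\kappa_0=12b^2,\qquad\kappa_1=16b^2,\qquad\kappa=28b^2.$$
Only the calculation of $\kappa_0$ changes, and it is given in Appendix A.

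The leading pattern in (23) is symmetric under $Z\mapsto Z^*$. The KP-I constants are real, so the amplitudes of two mirror-image KP-I lumps differ by $O(|t|^{-1})$. For the mKP-I equation, (24) gives
$$A-A_{\rm mirror}=\frac{4b^3}{3a^2T}\operatorname{Im}\left[\sqrt{-6T}\,\zeta+\frac{a^2-2b^2}{a^2+b^2}\sqrt[3]{-4T}\,\omega\right]+O(|T|^{-1}).\tag{28}$$
The contrast between the two equations observed in [11] therefore extends to every partition. It appears at order $|t|^{-1/2}$ for outer lumps off the axis $\eta=0$. For off-axis lumps with $\zeta=0$ it appears at order $|t|^{-2/3}$, unless $a^2=2b^2$.

## 6 Discussion and conclusions

We have shown that the amplitudes of separated degenerate mKP-I lumps obey the single law (2). It holds for every polynomial tau function, and hence for every GLWL solution and every higher-order solution of [12]. It also explains the leading difference from the KP-I equation. A transverse drift changes the real part of the effective spectral parameter $\lambda(\nu)$. The mKP-I amplitude $8b^2/a$ depends on this real part, whereas the KP-I amplitude $4b^2$ does not.

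Some questions are not settled here. For tau functions other than shifted Schur polynomials, we have not located the lumps that belong to a multiple root of $H_\mu$. The KP-I results of [9] show that other patterns occur there, and (17) applies to each such lump that becomes isolated. Our error terms also do not reach the finer expansions of the two central lumps in [11]. Finally, Proposition 1 does not determine which values $n\le M(M-1)/2+2$ occur at order $M$.

## Appendix A: The interaction coefficient

Put $p=z+h_1$ and $p'=z^*-h_1^*$, so that $G=pp'+1$ and $\partial_\xi=\partial_p+\partial_{p'}$. Modulo $O(R^{-3})$, the terms of $f_{\hat\sigma}$ that contain $U$ are $-U\Psi-U^*\Psi'$. Here $\Psi$ is $\mathcal E[(\frac12q_1^3+3q_3)q_1']$ evaluated at $q_1=p$, $q_3=h_3$, $q_1'=p'$. Since $\Gamma_{11}=\Gamma_{31}=1$ and $3h_3=4h_1^3$,
$$\Psi=\big(\tfrac12p^3+4h_1^3\big)p'+\tfrac32p^2+3,\qquad\frac\Psi G=\frac{p^2}2+\frac{p^2+4h_1^3p'+3}{G}.$$
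The function $\Psi'$ is obtained by exchanging $p$ and $p'$ and replacing $h_1^3$ by $-(h_1^*)^3$. At $z=0$,
$$J:=\partial_\xi\frac\Psi G=h_1+\frac{2h_1+4h_1^3}{G}-\frac{(h_1^2-4h_1^3h_1^*+3)(h_1-h_1^*)}{G^2},\qquad\partial_\xi\frac{\Psi'}G=-J^*.$$
Let $\alpha=a/b$. Then $h_1=i/(\alpha+i)$, $G=\alpha^2/(\alpha^2+1)$ and $(h_1-h_1^*)/G=2i/\alpha$. Therefore
$$\frac Ji=\frac1{\alpha+i}+\frac1{\alpha^2}\left[2(\alpha-i)-\frac{4(\alpha-i)}{(\alpha+i)^2}+\frac{2(\alpha^2-3)}{\alpha(\alpha+i)^2}-\frac{6(\alpha^2+1)}\alpha\right]=-\frac{3(\alpha^2+2i\alpha+2)}{\alpha^2(\alpha+i)}.$$
The contribution to $v$ at $z=0$ is
$$4b\operatorname{Im}(-UJ+U^*J^*)=\operatorname{Re}(8ibJU)=\operatorname{Re}(\kappa_0U).$$

For the KP-I equation, $h=0$ and $\Psi/G=z^2/2+(z^2+3)/(1+|z|^2)$. Its second derivative in $\xi$ at $z=0$ is $-3$. The contribution to $u$ is thus $2b^2(3U+3U^*)=12b^2\operatorname{Re}U$.
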